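# The Cut LP for Forest Augmentation Has Integrality Gap Below 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Forest Augmentation Problem (FAP) one adds as few links as possible to a forest to make it 2-edge-connected. Equivalently, FAP is the 2-edge-connected spanning subgraph problem (2-ECSS) with edge costs 0 and 1. The known better-than-2 algorithms for FAP compare themselves with the integral optimum. For the standard cut LP, the best bound on the integrality gap has remained 2, even when the forest consists of paths.

We prove that this gap is at most $2-\frac1{2640}$ for FAP and at most $2-\frac1{358}$ for paths. Our main step shows that the classical directed rounding, which pays twice the LP value, can always be improved by an amount proportional to the number of components of the forest. The proof combines the dual of the directed relaxation, Seymour's theorem on sums of circuits, and a Christofides-type construction. It needs no reduction to paths or to structured instances.

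## 1 Introduction

Many survivable network design problems have a 2-approximation that is certified by the cut LP [Jai01]. Whether this relaxation is really as weak as the factor 2 suggests is a basic question of the area. It is open already for 2-ECSS. Free edges are a central difficulty: such an edge contributes one unit to every cut containing it, it cannot be bought a second time, and it adds nothing to the LP value against which repairs could be charged.

The *Forest Augmentation Problem* isolates this difficulty. An instance is a 2-edge-connected multigraph $G=(V,F\cup L)$, where $F$ is a forest and the elements of $L$ are called *links*. We seek a smallest $B\subseteq L$ such that $(V,F\cup B)$ is 2-edge-connected, and we denote its size by $\mathrm{opt}$. If $F$ is a spanning tree, a set of disjoint paths, or a matching, we obtain Tree, Path, or Matching Augmentation (TAP, PAP, MAP). The *cut LP* is

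$$
\mathrm{lp}=\min\{\,x(L)\;:\;x(\delta_L(S))+|\delta_F(S)|\ge 2\ \text{ for all }\emptyset\ne S\subsetneq V,\quad 0\le x\le 1\,\}.
$$

Grandoni, Jabal Ameli, and Traub [GJT22] gave the first approximation ratio below 2 for FAP. Hommelsheim [Hom25] improved it to 1.9955, and to 1.9412 for PAP, by introducing a new relaxation. These guarantees are relative to $\mathrm{opt}$. They leave open whether the cut LP itself is strong enough to beat the factor 2.

### 1.1 Our Contribution

We show that it is.

**Theorem 1.** Every instance of FAP satisfies $\mathrm{opt}\le\left(2-\frac1{2640}\right)\mathrm{lp}$.

Contracting the 2-edge-connected components of the zero-cost edges preserves the optimum and does not increase the LP value. Hence Theorem 1 bounds the integrality gap of 2-ECSS for all costs in $\{0,1\}$. For paths we obtain a better constant.

**Theorem 2.** Every instance of PAP satisfies $\mathrm{opt}\le\left(2-\frac1{358}\right)\mathrm{lp}$.

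Both theorems follow from an inequality that holds for every forest:

$$
\mathrm{opt}\le 2\,\mathrm{lp}-\frac{n-6}{351},\tag{1}
$$

where $n$ is the number of components of $(V,F)$.

Our constants are closer to 2 than the ratios of [Hom25]; what is new is the benchmark $\mathrm{lp}$. We do not settle the corresponding question for arbitrary costs.

### 1.2 Previous and Related Work

The upper bound of 2 follows from Jain's theorem [Jai01], and also from the directed approach of Khuller and Vishkin [KV94]. The gap is at least $3/2$ for weighted TAP [CKKK08] and at least $4/3$ for MAP [BDS22].

Within FAP, bounds below 2 were known for special forests. Nutov [Nut21] proved $28/15$ for TAP. Bamas, Drygala, and Svensson [BDS22] proved a bound below 2 for MAP. Alimi and Mömke [AM26] improved it to $59/33$, and extended it to those FAP instances whose LP value equals the number of components.

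Two recent results for weighted 2-ECSS do not apply to FAP. Hommelsheim and Kollenberg [HK26] obtain $2-\frac1{5M+3}$ when all costs lie in $[1,M]$, which excludes free edges. Fu, Klein, and Koh [FKK26] use Christofides' algorithm to beat 2 when all LP values are at most $\frac34-\varepsilon$, whereas forest edges have value 1.

We borrow several ideas. Starting from a directed solution, splitting isolated vertices, and using a TAP bound when the forest has few components all come from [GJT22]. Cycles through exactly two components are a familiar obstacle; they correspond to the "small components" of [Hom25]. Our last step rests on Wolsey's analysis [Wol80] of Christofides' algorithm.

### 1.3 Organization of the Paper

Section 2 states three lemmas and derives Theorems 1 and 2 from them. Sections 3, 4, and 5 prove one lemma each.

### 1.4 Notation

Graphs may have parallel edges, and two parallel edges form a cycle. We abbreviate 2-edge-connected by 2EC; a single vertex counts as 2EC. A *block* is a maximal 2EC subgraph. The words *leaf* and *component* always refer to the forest $(V,F)$. A link is *crossing* if its ends lie in different components.

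An *arc* is an orientation of a link. It *enters* $S$ if its head is in $S$ and its tail is not. We write $\delta^-(S)$ for the set of arcs entering $S$. We write $H/X$ for the graph obtained from $H$ by contracting the vertex set $X$.

Allowing a solution to repeat links does not change $\mathrm{opt}$. Indeed, suppose we delete one copy of a repeated link. If a bridge appears, it is the remaining copy. Its cut contains another edge of $G$, which is an unused link, and we add that link. We therefore allow multisets of links throughout.

## 2 Overview of Our Approach

We measure how far an instance is from having gap 2, and we show in three steps that each component contributes to this distance.

1. **Reduction to leaves.** If the gap is close to 2, then almost all LP value lies on links between leaves.
2. **Decomposition into cycles.** We write the LP solution as a combination of cycles. Contracting a cycle through many leaves is profitable. Hence almost all crossing links lie on cycles with exactly two links, which we call *twins*.
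3. **Gluing.** Each twin offers two different ways to join two components. With this freedom, about $3n/2$ links can replace about $2n$ arcs of a directed solution.

### 2.1 The Directed Relaxation

Fix an optimal LP solution $x$. We first normalize the instance.

- Delete all links with $x_e=0$.
- Replace each isolated vertex $v$ of the forest, one at a time, by a forest edge $v'v''$. Replace each link $uv$ by $uv'$ and $uv''$, each with half of its value.
- Subdivide one forest edge by a new vertex $r$, the *root*.

The vector $x$ stays feasible. Only a cut separating $v'$ from $v''$ needs a check. Its value is 1 plus the average of the two old values obtained by putting $v$ on either side, and at least one of these is at least 2.

The normalization preserves $x(L)$ and $n$, and it preserves the class PAP. Every solution of the new instance gives a solution of the old instance of the same size. So it suffices to bound the optimum of the new instance, which we again call $\mathrm{opt}$. We continue to write $\mathrm{lp}=x(L)$.

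Let $B$ be a multiset of links. A multiset $D$ of arcs *completes* $B$ if

$$
|D\cap\delta^-(S)|+|\delta_{F\cup B}(S)|\ge2\qquad\text{for all }\emptyset\ne S\subseteq V\setminus\{r\}.
$$

In that case $\mathrm{opt}\le|B|+|D|$.

Put $h(S)=2-|\delta_F(S)|$. Since $h$ is supermodular, Frank's theorem [Fra79] gives the following.

**Fact 1.** For all nonnegative integral arc costs $c$, the linear program

$$
\min\{\,c^\top z\;:\;z\ge0,\ z(\delta^-(S))\ge h(S)\text{ for all }\emptyset\ne S\subseteq V\setminus\{r\}\,\}
$$

has an integral optimal solution. Its dual has an integral optimal solution with laminar support.

Let $\vec x$ give both orientations of each link $e$ the value $x_e$. This vector is feasible in Fact 1. Hence the minimum size $g$ of a completion of $\emptyset$ satisfies $\mathrm{opt}\le g\le2\,\mathrm{lp}$. We set

$$
\gamma=2\,\mathrm{lp}-\mathrm{opt},\qquad \sigma=2\,\mathrm{lp}-g,\qquad\text{so that }0\le\sigma\le\gamma .
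$$

Our goal is a lower bound on $\gamma$.

### 2.2 Reduction to Leaves

Let $\lambda$ be the number of leaves. The total value of all link ends is $2\,\mathrm{lp}$, and each leaf carries at least one unit of it. The first lemma bounds what is left over.

**Lemma 1.** $2\,\mathrm{lp}-\lambda\le4\gamma+9\sigma$.

### 2.3 Decomposition into Cycles

Seymour [Sey79] proved that a nonnegative weighting of the edges of a graph is a nonnegative combination of cycles if and only if no edge carries more than half of the weight of a cut containing it.

Give forest edges weight 1 and links weight $x$. All weights are at most 1 and all cuts have weight at least 2. So there are a family $\mathcal C$ of cycles and coefficients $\alpha_C>0$ with

$$
\sum_{C\ni e}\alpha_C=1\quad(e\in F),\qquad\sum_{C\ni e}\alpha_C=x_e\quad(e\in L).
$$

**Lemma 2.** There is a subfamily $\mathcal T\subseteq\mathcal C$, whose members we call *twins*, with the following properties.

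- **(a)** Each twin contains exactly two links. They join the same two distinct components, and their four ends are distinct leaves.
- **(b)** Let $t(Q,Q')$ be the sum of the coefficients of the twins between components $Q$ and $Q'$. Then $\sum_{Q'\ne Q}\min\{1,t(Q,Q')\}\le1$ for every $Q$.
- **(c)** The quantity $\mu=\sum_{C\in\mathcal C\setminus\mathcal T}\alpha_C\cdot(\text{number of crossing links of }C)$ is at most $3(12\gamma+\sigma)$.

### 2.4 Gluing

**Lemma 3.** With $\mu$ as in Lemma 2, we have $\mathrm{opt}\le g-\frac n2+\frac92\mu+3$.

### 2.5 Proof of Theorems 1 and 2

Since $g-\mathrm{opt}=\gamma-\sigma$, Lemmas 2 and 3 give

$$
\frac n2\le\gamma-\sigma+\frac{27}2(12\gamma+\sigma)+3\le\frac{351}2\gamma+3 .
$$

Thus $n\le351\gamma+6$, which is (1).

*Forests.* Add $n-1$ links to $F$ to obtain a spanning tree. The fundamental cut of each tree edge contains no other tree edge, so the remaining links have $x$-value at least 1 in it.

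Nutov [Nut21] proved that whenever a fractional set of links covers every edge of a tree to extent at least 1, there is an integral cover whose size is at most $28/15$ times its value. Hence $\mathrm{opt}\le n-1+\frac{28}{15}\mathrm{lp}$, and so

$$
\tfrac2{15}\,\mathrm{lp}\le\gamma+n-1\le352\gamma+5 .
$$

This yields $\mathrm{opt}\le(2-\frac1{2640})\mathrm{lp}+1$.

*Paths.* Here $\lambda=2n$. Lemma 1 gives $\mathrm{lp}\le n+\frac{13}2\gamma\le358\gamma+6$. Hence $\mathrm{opt}\le(2-\frac1{358})\mathrm{lp}+1$.

*The additive constant.* Take any instance, not necessarily normalized. Let $a$ and $b$ be the ends of a maximal path in its forest, possibly with $a=b$. Take $N$ copies and identify the vertex $b$ of each copy with the vertex $a$ of the next.

The result is an instance of FAP, and of PAP if the original was. Its LP value is at most $N\cdot\mathrm{lp}$. Since the copies meet only in cut vertices, its optimum is $N\cdot\mathrm{opt}$. Applying the bounds above and letting $N\to\infty$ removes the additive constant. ∎

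## 3 Reduction to Leaves

In this section we prove Lemma 1. We take an optimal dual solution for the directed relaxation. We then show that, up to an error of $O(\sigma)$, half of its sets that are not leaves allow us to save an arc.

### 3.1 The Dual Solution

Apply Fact 1 with unit costs, and discard dual sets $U$ with $h(U)\le0$. Each remaining set is entered by some arc, so its dual value is 1. We obtain a laminar family $\mathcal U$ such that

- $h(U)\in\{1,2\}$ for all $U\in\mathcal U$, and $\sum_{U\in\mathcal U}h(U)=g$;
- every arc enters at most one member of $\mathcal U$.

A minimal member $U$ contains at least $h(U)$ leaves, because the forest has no isolated vertices. We replace it by $h(U)$ such leaves, regarded as singleton sets. Both properties are preserved: an arc entering one of the new singletons previously entered either $U$ alone or no member at all.

Now all minimal members are leaves. Call the other members *inner sets*, and let $\nu$ be their number. Then

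$$
g\le\lambda+2\nu.\tag{2}
$$

Let $A_0$ be the set of arcs that enter no member of $\mathcal U$. Call an arc *stray* if its reverse lies in $A_0$. For a vector $z$ that is feasible in Fact 1, put

$$
\mathrm{ex}(z)=\sum_{U\in\mathcal U}\bigl(z(\delta^-(U))-h(U)\bigr).
$$

The arcs outside $A_0$ have total $z$-value $g+\mathrm{ex}(z)$. In particular $\sigma=\vec x(A_0)+\mathrm{ex}(\vec x)$. By symmetry, the stray arcs have $\vec x$-value $\vec x(A_0)$.

Give each arc cost 1, plus 2 if it is not in $A_0$, plus 1 if it is stray. Fact 1 gives a completion $D$ of $\emptyset$ that costs no more than $\vec x$. Subtracting $2g$ from both costs, we obtain

$$
|D|+2\,\mathrm{ex}(D)+\mathrm{st}(D)\le2\,\mathrm{lp}+2\sigma,\tag{3}
$$

where $\mathrm{st}(D)$ is the number of stray arcs of $D$.

### 3.2 Good Sets

Call $U\in\mathcal U$ *tight* if exactly $h(U)$ arcs of $D$ enter it. An inner set $U$ is *good* if

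1. at most one child of $U$ in $\mathcal U$ is an inner set;
2. $U$ is tight, and so is its inner child if it has one;
3. no stray arc of $D$ enters a child of $U$.

At least $\nu/2$ inner sets satisfy the first condition, since in a rooted forest at least half of the nodes have at most one child. A set that is not tight disqualifies at most itself and its parent. A stray arc disqualifies at most one set. Hence

$$
\#\{\text{good sets}\}\ge\tfrac\nu2-2\,\mathrm{ex}(D)-\mathrm{st}(D).\tag{4}
$$

Let $U$ be good. Every child of $U$ is entered by an arc of $D$. The tail of this arc lies in $U$, since otherwise the arc would enter two members of $\mathcal U$. The tail even lies in a child of $U$, since otherwise the arc would be stray.

Therefore, after contracting the inner child if there is one, $D$ contains a directed cycle $K_U$ on the children of $U$. If $K_U$ passes through the inner child, let $e_U$ be the arc of $K_U$ leaving that child. Otherwise let $e_U$ be any arc of $K_U$. In both cases the head of $e_U$ is a leaf that is a child of $U$.

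Let $Z=\{e_U: U\text{ good}\}$. These arcs are distinct.

### 3.3 Deleting One Arc per Good Set

We use the following simple observation.

**Fact 2.** Let $H$ be a graph, let $X$ be a vertex set, and let $a,b$ be two edges in $\delta_H(X)$. Suppose that

- $H/X$ is 2EC;
- $H[X]+a+b$ becomes 2EC when the outer ends of $a$ and $b$ are identified;
- these outer ends are connected in $H-X$.

Then $H$ is 2EC.

*Proof.* Join the outer ends by a path in $H-X$. Together with $H[X]+a+b$, this path forms a 2EC subgraph containing $X$. Contracting this subgraph gives a contraction of $H/X$, which is 2EC. ∎

In the next lemma each arc counts as a separate undirected edge.

**Lemma 4.** The graph $(V,F\cup(D\setminus Z))$ is 2EC.

*Proof.* We say that a forest edge in $\delta(S)$ enters $S$. A tight set is then entered by exactly two edges of $F\cup D$.

For a tight inner set $U$, let $H_U$ consist of the edges of $F\cup D$ inside $U$ and the two edges entering $U$. The outer ends of these two edges are replaced by a single new root. Let $H_V=(V,F\cup D)$, with root $r$. Each of these graphs has the following property:

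$$
\text{every nonempty vertex set avoiding the root is entered by at least two edges.}\tag{$*$}
$$

In particular, each of them is 2EC. We show by induction on $|U|$ that $H_U-Z$ is 2EC. The case $U=V$ is the lemma.

Let $X_1,\dots,X_k$ be the maximal tight inner sets properly contained in $U$. Since good sets are tight, each arc of $Z$ in $H_U$ either lies inside some $X_i$ or equals $e_U$. We record two properties of each $X_i$.

- By induction, $H_{X_i}-Z$ is 2EC. Its root has degree 2, so $X_i$ remains connected after deleting $Z$.
- By $(*)$ and Menger's theorem, $H_U$ has two arc-disjoint directed paths from the root to $X_i$, where forest edges may be used in either direction. They end with the two edges entering $X_i$. So the outer ends of these edges are connected in $H_U-X_i$.

*Case 1: $U$ is not good, or $U=V$.* Delete the arcs of $Z$ inside $X_1,\dots,X_k$, one set at a time. When we treat $X_i$, the outer ends of its entering edges are still connected outside $X_i$, because the sets treated earlier remain connected. By Fact 2, the graph stays 2EC.

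*Case 2: $U$ is good.* Then $k\le1$, and if $k=1$ then $X_1$ is the inner child of $U$. Let $H'=H_U/X_1$ if $k=1$, and $H'=H_U$ otherwise. This graph satisfies $(*)$ and contains the directed cycle $K_U$.

Consider a vertex set $S$ of $H'$ that avoids the root and whose cut contains $e_U$. Some arc of $K_U$ leaves $S$, and by $(*)$ two further edges enter $S$. So the cut has at least three edges. Hence $H'-e_U$ is 2EC, which settles the case $k=0$.

If $k=1$, then $e_U$ does not enter $X_1$. It either has its tail in $X_1$ or lies on a cycle disjoint from $X_1$. In both cases, deleting it does not affect connectivity in $H_U-X_1$. Fact 2 now shows that $H_U-Z$ is 2EC. ∎

*Proof of Lemma 1.* By Lemma 4, (3), and (4),

$$
\mathrm{opt}\le|D|-|Z|\le2\,\mathrm{lp}+2\sigma-\tfrac\nu2 .
$$

So $\nu\le2\gamma+4\sigma$. With (2) we obtain $2\,\mathrm{lp}-\lambda=\sigma+g-\lambda\le\sigma+2\nu\le4\gamma+9\sigma$. ∎

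## 4 Decomposition into Cycles

In this section we prove Lemma 2. We first show that almost all arcs pointing into a 2EC subgraph can be deleted.

### 4.1 Deleting Arcs from a Completion

**Lemma 5.** Let $D$ complete $B$, and let $K$ be a connected subgraph of $(V,F\cup B)$. Let $W_1,\dots,W_b$ be the vertex sets of disjoint 2EC subgraphs of $K$. Then we can delete all but at most $b+1$ of the arcs of $D$ with head in $W_1\cup\dots\cup W_b$ so that the remaining arcs still complete $B$.

*Proof.* Consider the digraph formed by $D$ and both orientations of the edges of $F\cup B$. Every nonempty set avoiding $r$ is entered by at least two of its arcs.

First consider a single set $W=W_i$. If $r\in W$, delete all arcs of $D$ with head in $W$. Otherwise, choose two arc-disjoint paths from $r$ to $W$ that meet $W$ only in their last vertices. Delete all arcs of $D$ with head in $W$ except the last arcs of these paths.

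The result still completes $B$. To see this, let $S$ be a nonempty set avoiding $r$.

- If $S$ is disjoint from $W$, no arc entering $S$ was deleted.
- If $S$ splits $W$, its cut contains two edges of $F\cup B$.
- If $S$ contains $W$, both paths enter $S$.

So at most two arcs of $D$ with head in $W$ remain.

Now suppose that some path from $r$ first reaches $W$ along an edge of $F\cup B$. Contract $W$ to a sink, regard this path as a flow of value 1, and augment it once. An augmentation does not cancel flow on arcs entering the sink. Hence one of the two resulting paths ends with that edge of $F\cup B$, and at most one arc of $D$ with head in $W$ has to be kept.

Finally, take a path from $r$ that stops at its first vertex in $W_1\cup\dots\cup W_b$. Say that this vertex lies in $W_1$. For each $i\ge2$, continuing inside $K$ gives a path that first reaches $W_i$ along an edge of $F\cup B$. It uses no arc of $D$ with head in $W_2\cup\dots\cup W_b$. So we can treat $W_2,\dots,W_b$ in turn, keeping at most one arc for each. We then treat $W_1$, keeping at most two. ∎

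### 4.2 A Greedy Procedure

Start with $B=\emptyset$ and a completion $D$ of size $g$. We maintain a set $M$ of *marked* leaves, initially empty, and the following invariant:

> $D$ completes $B$, and every unmarked leaf is the head of an arc of $D$.

The invariant holds at the start, because $h(\{v\})=1$ for every leaf $v$.

For $C\in\mathcal C$, let $\ell(C)$ be its number of links, and define its *deficit* as

$$
\mathrm{def}(C)=2\ell(C)-|\{\text{unmarked leaves on }C\}|.
$$

Every leaf on $C$ is incident to a link of $C$, so $\mathrm{def}(C)\ge0$. If $\mathrm{def}(C)=0$, then the ends of the links of $C$ are distinct unmarked leaves, and $C$ contains the forest edge at each of them.

Call $C$ a *twin* if $\ell(C)=2$, $\mathrm{def}(C)=0$, and $C$ has a crossing link. Both of its links then join the same two components.

As long as possible, we select one of the following:

- **(O1)** a cycle $C\in\mathcal C$ with $\ell(C)\ge3$ and $\mathrm{def}(C)<\ell(C)/3$;
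- **(O2)** two twins that visit a common component and share at most one leaf.

We add the links of the selected cycles to $B$, delete arcs from $D$ by Lemma 5 as described below, and mark all leaves on these cycles. Only arcs with head on the selected cycles are deleted, so the invariant is preserved. Each step marks new leaves, so the procedure terminates.

**Lemma 6.** If a step marks $u$ new leaves, it decreases $|B|+|D|$ by at least $u/8$.

*Proof.* For (O1), write $\ell=\ell(C)$ and $d=\mathrm{def}(C)$, so that $u=2\ell-d$. Apply Lemma 5 to $C$ with $b=1$. It deletes at least $u-2$ arcs, so the decrease is at least $\ell-d-2$.

The inequality $u\le8(\ell-d-2)$ is equivalent to $7d\le6\ell-16$. For $\ell=3$ it holds because $d=0$. For $\ell\ge4$ it follows from $d\le(\ell-1)/3$.

For (O2), we add at most four links and $u\le8$. So it suffices to delete five arcs.

- If the two twins share a vertex, their union is 2EC and contains at least seven unmarked leaves. Lemma 5 with $b=1$ deletes at least $7-2$ arcs.
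- Otherwise they contain eight unmarked leaves and are joined by a forest path. Lemma 5 with $b=2$ deletes at least $8-3$ arcs. ∎

### 4.3 Proof of Lemma 2

Let $\mathcal T$ be the family of twins when the procedure stops. Property (a) holds by definition.

*Property (b).* Fix a component $Q$. Since (O2) is not available, any two twins visiting $Q$ share at least two leaves.

Suppose first that all these twins have the same pair of leaves in $Q$. Then they all contain the forest edge at one fixed leaf. Their coefficients therefore sum to at most 1, and (b) follows.

Otherwise, two of them, $C$ and $C'$, have different pairs of leaves in $Q$. They must share a leaf outside $Q$, so they visit the same second component $Q'$. Every other twin visiting $Q$ has a pair in $Q$ that differs from the pair of $C$ or from the pair of $C'$. Hence it visits $Q'$ as well. The sum in (b) then has only one nonzero term, and that term is at most 1.

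*Property (c).* At the end of the procedure, $\mathrm{opt}\le|B|+|D|$. By Lemma 6,

$$
|M|\le8(g-\mathrm{opt})=8(\gamma-\sigma).
$$

We have $\sum_C\alpha_C\,\ell(C)=\mathrm{lp}$. The cycles through any leaf have total coefficient at least 1, because this is the weight of its forest edge. Using Lemma 1, we get

$$
\sum_{C\in\mathcal C}\alpha_C\,\mathrm{def}(C)\le2\,\mathrm{lp}-(\lambda-|M|)\le4\gamma+9\sigma+8(\gamma-\sigma)=12\gamma+\sigma .
$$

Let $C\notin\mathcal T$ have a crossing link. Then $\ell(C)\ge2$. If $\ell(C)=2$, then $\mathrm{def}(C)\ge1$, since $C$ is not a twin. If $\ell(C)\ge3$, then $\mathrm{def}(C)\ge\ell(C)/3$, since (O1) is not available. In both cases $\ell(C)\le3\,\mathrm{def}(C)$. Therefore $\mu\le3(12\gamma+\sigma)$. ∎

## 5 Gluing

In this section we prove Lemma 3. We construct a new solution and do not use the links bought in Section 4. For $n=1$ the lemma follows from $\mathrm{opt}\le g$, so assume $n\ge2$.

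### 5.1 The Component Graph

Define a capacitated multigraph whose vertices are the components. It has two kinds of edges.

- For each pair $Q,Q'$ with $t(Q,Q')>0$, there is a *flexible* edge of capacity $2\min\{1,t(Q,Q')\}$. We fix one twin between $Q$ and $Q'$ for this edge.
- For each crossing link $e$, there is a *rigid* edge of capacity $\sum_{C\notin\mathcal T,\ C\ni e}\alpha_C$.

Every cut of this graph has capacity at least 2. Indeed, either it contains a flexible edge of capacity 2, or its capacity equals the $x$-value of a cut of $G$ without forest edges.

By Lemma 2(b), the flexible edges have total capacity at most $n$. The rigid edges have total capacity $\mu$.

We use Wolsey's bound [Wol80]: if all cuts have capacity at least 2 and costs are nonnegative, then some connected Eulerian spanning multigraph costs at most $3/2$ times the capacity-weighted total cost.

Give flexible edges cost 1 and rigid edges cost 3. We obtain a connected Eulerian spanning multigraph $J$ with $f$ flexible and $q$ rigid edges, counted with multiplicity, such that

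$$
f+3q\le\tfrac32(n+3\mu).\tag{5}
$$

### 5.2 Choosing the Links

Since $J$ is 2EC, it has an ear decomposition starting from a single vertex. Each ear is a path or a cycle with $m\ge0$ new interior vertices, and the values $m$ sum to $n-1$.

Start with $B=\emptyset$ and process the ears in order. Walk along the current ear and add one link to $B$ for each of its edges.

- For a rigid edge, add the corresponding link.
- For a flexible edge, add one of the two links of its twin. If this edge leaves an interior component $Q$ of the ear, choose a link whose end in $Q$ differs from the end in $Q$ of the previous link. This is possible by Lemma 2(a).

Let $\beta$ denote the number of blocks of $(V,F\cup B)$ that contain a leaf. Initially $\beta=\lambda$.

**Lemma 7.** An ear with $m$ interior vertices and $q'$ rigid edges decreases $\beta$ by at least $2m-2q'$.

*Proof.* The components reached by earlier ears form a connected subgraph of $(V,F\cup B)$. Take a path in this subgraph between the two ends of the ear, the new links, and the forest paths between consecutive new links. Together they form a cycle. So all ends of the new links lie in one block afterwards.

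The new links have $2m$ ends in interior components. Those belonging to flexible edges are leaves, and they are distinct by our choice of links. Before this step each of them was a block by itself, because no link of $B$ touched the interior components.

If the first edge of the ear is flexible, there are at least $2m-2q'$ such leaves. The first link also starts at a leaf of an earlier component, which lies in a further block.

If the first edge is rigid, at most $2q'-1$ interior ends belong to rigid edges. So there are at least $2m-2q'+1$ such leaves.

In both cases, at least $2m-2q'+1$ blocks containing leaves are merged into one. ∎

*Proof of Lemma 3.* After the last ear, $(V,F\cup B)$ is connected and $|B|=f+q$. By Lemma 7,

$$
\beta\le\lambda-2(n-1)+2q .
$$

Let $D$ be a completion of $\emptyset$ of size $g$. It also completes $B$, and every leaf is the head of one of its arcs. Apply Lemma 5 to the $\beta$ blocks that contain leaves. This deletes at least $\lambda-\beta-1$ arcs. Using (5), we conclude that

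$$
\mathrm{opt}\le(f+q)+g-(\lambda-\beta-1)\le g+f+3q-2n+3\le g-\frac n2+\frac92\mu+3 .\qquad∎
$$

## 6 Conclusion

The cut LP certifies a factor below 2 for Forest Augmentation, and hence for 2-ECSS with costs in $\{0,1\}$. Inequality (1) also transfers any future improvement for trees: a gap of $\alpha<2$ for TAP gives a gap of at most $2-(2-\alpha)/352$ for FAP. We have not optimized the constants.

The main open case is that of arbitrary costs. Our proof uses unit costs in two essential places. Each arc enters at most one set of the dual solution, and any leaf can pay for any link. A weighted version would have to handle links that cross many nested dual sets.

## References

- **[AM26]** M. Alimi and T. Mömke. A 59/33 cut-LP guarantee for matching augmentation. arXiv:2609.26531, 2026.
- **[BDS22]** É. Bamas, M. Drygala, and O. Svensson. A simple LP-based approximation algorithm for the matching augmentation problem. IPCO 2022.
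- **[CKKK08]** J. Cheriyan, H. Karloff, R. Khandekar, and J. Könemann. On the integrality ratio for tree augmentation. *Operations Research Letters* 36, 2008.
- **[FKK26]** C.-H. Fu, N. Klein, and Z. K. Koh. From fractional 3-edge-connectivity to 2-edge-connectivity. arXiv:2612.04536, 2026.
- **[Fra79]** A. Frank. Kernel systems of directed graphs. *Acta Scientiarum Mathematicarum (Szeged)* 41, 1979.
- **[GJT22]** F. Grandoni, A. Jabal Ameli, and V. Traub. Breaching the 2-approximation barrier for the forest augmentation problem. STOC 2022.
- **[HK26]** F. Hommelsheim and J. Kollenberg. Breaking the factor-two barrier for bounded-cost weighted two-edge-connected spanning subgraph. arXiv:2612.07810, 2026.
- **[Hom25]** F. Hommelsheim. Improved approximation algorithms for path and forest augmentation via a novel relaxation. arXiv:2505.15324, 2025.
- **[Jai01]** K. Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. *Combinatorica* 21, 2001.
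- **[KV94]** S. Khuller and U. Vishkin. Biconnectivity approximations and graph carvings. *Journal of the ACM* 41, 1994.
- **[Nut21]** Z. Nutov. On the tree augmentation problem. *Algorithmica* 83, 2021. arXiv:1703.07247.
- **[Sey79]** P. D. Seymour. Sums of circuits. In *Graph Theory and Related Topics*, Academic Press, 1979.
- **[Wol80]** L. A. Wolsey. Heuristic analysis, linear programming and branch and bound. *Mathematical Programming Study* 13, 1980.
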